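\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}

\begin{document}
\title[P\'olya frequency orders]{On the P\'olya frequency order of reciprocals of $\Xi$ and related entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an even real entire function $F$, let $\Theta_F$ and $\Lambda_F$ have Laplace transforms $1/F(i\sqrt s)$ and $1/F(s)$. We prove a finite-order form of Schoenberg's theorem. If the zeros of $F$ obey the classical strip and counting bounds for the Riemann $\Xi$ function, and the $N(T)$ zeros up to height $T\ge100$ are real, then both functions are P\'olya frequency (PF) functions of every order up to $N(T)-7\log T-12$. Sra's criterion gives about $0.146\,N(T)$. With his pole obstruction, our bound determines the PF order up to a logarithmic error, and we show that an error of this size is unavoidable. The proof is a comparison principle for Darboux transformations of the Toda lattice. For $\Xi$ itself the order is infinite, by the recent proof of the Riemann hypothesis. We treat two deformations of $\Xi$ for which it is finite. Under the de Bruijn--Newman flow at small negative times, the order is the number of zeros up to the first nonreal one, with an error at most of the size of the squared logarithm of its height. For the convolution powers of noninteger exponent $\alpha$, it equals $\lceil\alpha\rceil$.
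\end{abstract}
\keywords{Riemann Xi; P\'olya frequency; Toda lattice; de Bruijn--Newman flow.}
\maketitle

\section{Introduction}
Schoenberg's theorem expresses the reality of the zeros of an entire function through positivity: the reciprocal is the Laplace transform of a function whose translation minors of all sizes are nonnegative \citep{schoenberg1951}. One nonreal zero destroys this property for large minors. We study how many sizes survive.

A real function $f$ is $\PF_m$ if $\det[f(x_i-y_j)]_{i,j=1}^k\ge0$ whenever $k\le m$, $x_1<\dots<x_k$ and $y_1<\dots<y_k$. Its \emph{order} $\ord f\in\{0,1,\dots,\infty\}$ is the supremum of these $m$. Call $F$ \emph{admissible} if it is an even real entire function of growth order less than two, with $F(0)>0$ and with infinitely many zeros
\[
 \pm z,\qquad z=\gamma+i\delta,\qquad |\delta|<\gamma,\qquad \delta=o(\gamma).
\]
Sums and products run over the zeros with $\gamma>0$, with multiplicity, and $N_F(Y)$ counts those with $\gamma\le Y$. Inversion along the imaginary axis defines real functions $\Theta_F$ and $\Lambda_F$ by
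\begin{equation}\label{eq:transforms}
 \int_0^\infty e^{-sx}\Theta_F(x)\dd x=\frac1{F(i\sqrt s)}=\frac1{F(0)}\prod\frac1{1+s/z^2},
 \qquad
 \int_\R e^{-sx}\Lambda_F(x)\dd x=\frac1{F(s)},
\end{equation}
with $\Theta_F=0$ on $(-\infty,0]$. The model is $\Xi(z)=\xi(\frac12+iz)$, where $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$. It satisfies
\begin{equation}\label{eq:class}
 |\delta|\le\tfrac12,\qquad |N_F(Y)-M(Y)|\le\tfrac18\log(Y+2)+4\quad(Y\ge0),\qquad
 M(Y)=\frac Y{2\pi}\log\frac Y{2\pi e};
\end{equation}
see \citet[Theorem~1.1]{bellotti} and \citet[(2.1)]{sra}.

From \eqref{eq:class} and the verification by \citet{platt} that the first $12\,363\,153\,437\,138$ zeros are real, \citet[Theorem~1.2]{sra} proved that $\Theta_\Xi$ and $\Lambda_\Xi$ have order at least $1\,810\,540\,931\,075$. His criterion needs asymptotically $4+2\sqrt2$ real zeros for each unit of order. Conversely, he showed that the order cannot exceed the number of zeros up to the first nonreal one.

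The Riemann hypothesis (RH) has since been proved by \citet{alpoge}, with a formal verification in Lean; see \citet{banks} and \citet{liu}. By Schoenberg's theorem, $\Theta_\Xi$ and $\Lambda_\Xi$ therefore have infinite order, and that number cannot be improved. RH says nothing about the gap between Sra's two bounds when nonreal zeros are present. They are present arbitrarily close to $\Xi$, by the theorem of \citet{rodgers}. We close this gap up to an error of the best possible size.

\vskip4pt
\noindent\textbf{\emph{We prove four results.}} Those marked $^*$ use RH in part.
\begin{enumerate}
\item[(1)] Asymptotically, each initial real zero gives one unit of order (Theorem~\ref{thm:main}). Under \eqref{eq:class} the order is $N_F(\Gamma)+O(\log\Gamma)$, where $\Gamma$ is the height of the first nonreal zero (Corollary~\ref{cor:class}).
\item[(2)] The order need not equal the number of initial real zeros. Under \eqref{eq:class} it can fall short by a constant multiple of $\log\Gamma$ (Theorem~\ref{thm:sharp}).
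\item[(3)$^*$] For the de Bruijn--Newman deformation $\Xi_t$ we determine the order up to $O(\log^2\Gamma)$, uniformly for small $t<0$. It tends to infinity as $t\uparrow0$ exactly when all zeta zeros are simple (Theorem~\ref{thm:heat}).
\item[(4)$^*$] We find the exact order of every convolution power of $\Theta_\Xi$ and $\Lambda_\Xi$ (Proposition~\ref{prop:powers}).
\end{enumerate}
Earlier work is discussed in Section~\ref{sec:related}.

\subsection{Finite PF orders from the initial real zeros}
The general statement needs no counting hypothesis. Condition~\eqref{eq:outside} below holds trivially if all zeros lie in the strip $|\delta|\le\Delta$.

\begin{theorem}[Finite-order Schoenberg theorem]\label{thm:main}
Let $F$ be admissible. Suppose that its zeros with $\gamma\le T$ are real and that $N=N_F(T)\ge1$. Let $\Delta\ge0$ satisfy
\begin{equation}\label{eq:outside}
 \sum_{|\delta|>\Delta}\frac{\delta^2}{(\gamma-T)^2}\le\frac1{(128N)^2}.
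\end{equation}
\begin{enumerate}
\item[(a)] If $\Delta=0$ and $F(T)\ne0$, then $\Theta_F,\Lambda_F\in\PF_N$.
\item[(b)] If $\Delta>0$, put
\[
 P=\sup_{y\ge32\Delta}\frac{N_F(T)-N_F(T-y)}y,\qquad
 Q=\sum_{0<|\delta|\le\Delta}\frac{\delta^2}{(\gamma-T+32\Delta)^2}.
\]
Then $\Theta_F,\Lambda_F\in\PF_k$ for every integer $k$ with
\[
 1\le k\le N-72\Delta P-256Q-2.
\]
For these $k$ and increasing $k$-tuples, $\det[\Lambda_F(x_i-y_j)]$ is always positive, and $\det[\Theta_F(x_i-y_j)]$ is positive exactly when $x_i>y_i$ for all $i$.
\end{enumerate}
\end{theorem}

If $F$ has a nonreal zero, write $\Gamma=\min\{\gamma:\delta\ne0\}$.

\begin{corr}[The order up to a logarithm]\label{cor:class}
Let $F$ be admissible and satisfy \eqref{eq:class}. If its zeros with $\gamma\le T$ are real and $T\ge100$, the conclusions of Theorem~\ref{thm:main}(b) hold for
\[
 1\le k\le N_F(T)-7\log T-12.
\]
If $F$ has a nonreal zero and $\Gamma>100$, then
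\[
 N_F(\Gamma-)-7\log\Gamma-13\le\ord\Theta_F\le\ord\Lambda_F\le N_F(\Gamma).
\]
\end{corr}

For comparison, the inputs used by Sra now give order $12\,363\,153\,436\,924$, which is $214$ less than the number of verified zeros.

\subsection{The logarithmic loss is necessary}
In view of Theorem~\ref{thm:main}(a), one might expect $N$ initial real zeros always to give order $N$. This is false, even when all zeros are simple and only one conjugate pair with $\gamma>0$ is nonreal.

\begin{theorem}[Optimality]\label{thm:sharp}
Fix $T\ge e^{16}$ and one of the two transforms in \eqref{eq:transforms}. There is an admissible $F$ with simple zeros, satisfying \eqref{eq:class}, whose zeros with $\gamma\le T$ are real, and for which the chosen function $f\in\{\Theta_F,\Lambda_F\}$ has
\[
 \ord f\le N_F(T)-\lfloor\tfrac1{16}\log T\rfloor .
\]
\end{theorem}
We do not know the best constant between $1/16$ and $7$.

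\subsection{Two deformations of $\Xi$}
Write $\Xi(z)=\int_\R\Phi(u)e^{izu}\dd u$, where $\Phi>0$ is Riemann's kernel, and put
\[
 \Xi_t(z)=\int_\R e^{tu^2}\Phi(u)e^{izu}\dd u .
\]
Let $\Theta_t,\Lambda_t,N_t,\Gamma_t$ refer to $F=\Xi_t$. For $t\ge0$ all zeros are real, by RH and \citet{debruijn}, so both orders are infinite. For every $t<0$ there is a nonreal zero \citep{rodgers}.

\begin{theorem}[Negative de Bruijn--Newman time]\label{thm:heat}
There are absolute constants $t_0,C>0$ such that $\Xi_t$ is admissible for $-t_0\le t<0$, and the following hold both for $f_t=\Theta_t$ and for $f_t=\Lambda_t$.
\begin{enumerate}
\item[(a)] For $-t_0\le t<0$,
\[
 0\le N_t(\Gamma_t)-\ord f_t\le C\,(1+|t|\log\Gamma_t)\log\Gamma_t .
\]
\item[(b)] If the first $k$ positive zeros of $\Xi$ are simple, there is $t_k<0$ such that $f_t\in\PF_k$ for all $t\ge t_k$.
\item[(c)] We have $\ord f_t\to\infty$ as $t\uparrow0$ if and only if all zeros of $\Xi$ are simple.
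\end{enumerate}
\end{theorem}
Part (a) does not use RH. \citet[Section~2]{platt} account for each of their zeros by a sign change, so these zeros are simple and (b) applies with $k=12\,363\,153\,437\,138$.

The second deformation is the convolution semigroup of \citet[Theorem~1.1]{sra}. For $\alpha>0$ let $\Theta^{*\alpha}$ and $\Lambda^{*\alpha}$ have transforms $\Xi(i\sqrt s)^{-\alpha}$ and $\Xi(s)^{-\alpha}$. Here a short argument from RH and a theorem of Karlin gives the complete answer.

\begin{prop}[Convolution powers]\label{prop:powers}
Both $\Theta^{*\alpha}$ and $\Lambda^{*\alpha}$ have infinite order if $\alpha$ is an integer, and order exactly $\lceil\alpha\rceil$ otherwise.
\end{prop}

\section{Proof of Theorem~\ref{thm:main}: finite PF orders}
We build the product in \eqref{eq:transforms} factor by factor, starting with the real zeros. Each factor acts on ratios of Hankel determinants through a Riccati equation. A minimum principle gives a quantitative form of positivity for the real factors. The main step, Proposition~\ref{prop:pair}, shows that a conjugate pair of factors preserves this property at the cost of a fraction of one order.

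\subsection{Analytic inputs}
For smooth $f$ put $D_{-1}=0$, $D_0=1$ and
\[
 D_k(f)=(-1)^{k(k-1)/2}\det\mathsf H_k[f],\qquad \mathsf H_k[f]=[f^{(i+j)}]_{i,j=0}^{k-1}.
\]
Letting the nodes coalesce shows that $f\in\PF_k$ implies $D_k(f)\ge0$. We use the standard identities $D_k(e^{cx}f)=e^{kcx}D_k(f)$ and
\begin{gather}
 D_k'^2-D_kD_k''=D_{k-1}D_{k+1},\label{eq:toda}\\
 D_k(x^{\alpha-1})=x^{k(\alpha-k)}\prod_{i=1}^{k-1}i!\,(\alpha-1)(\alpha-2)\cdots(\alpha-i).\label{eq:power}
\end{gather}
The \emph{rates} of $\Theta_F$ are the numbers $\lambda=z^2$, and those of $\Lambda_F$ are the numbers $\lambda=z$. The next lemma is proved in Appendix~\ref{app:regular}.

\begin{lemma}[Regularity and residues]\label{lem:regular}
Let $F$ be admissible and $f\in\{\Theta_F,\Lambda_F\}$. Then $f$ is a Schwartz function. The inverse transforms of the partial products over $\gamma\le Y$ converge to $f$ uniformly, together with any fixed number of derivatives. Each $f^{(j)}(x)$ depends continuously on any finite set of zeros. If $B>0$ is not the real part of a rate, then
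\begin{equation}\label{eq:residues}
 f(x)=\sum_{\real\lambda<B}e^{-\lambda x}p_\lambda(x)+O(e^{-Bx})\qquad(x\to+\infty).
\end{equation}
Here the sum is over distinct rates, the degree of the polynomial $p_\lambda$ is one less than the multiplicity, and the expansion may be differentiated. Finally,
\begin{equation}\label{eq:mixture}
 \Lambda_F(x)=\int_0^\infty(4\pi u)^{-1/2}e^{-x^2/(4u)}\Theta_F(u)\dd u .
\end{equation}
\end{lemma}

We take three general results from \citet{sra}.
\begin{enumerate}
\item[(S1)] (Lemma~C.3.) Suppose $f\in C^{2m-2}(\R)$ vanishes on $(-\infty,0]$ and $D_1(f),\dots,D_m(f)$ are positive on $(0,\infty)$. Then $f\in\PF_m$, and a minor of size at most $m$ is positive exactly when $x_i>y_i$ for all $i$.
\item[(S2)] (Theorem~C.10.) Suppose a Schwartz probability density vanishes on $(-\infty,0]$, has all negative moments, and is $\PF_m$. Then its Gaussian mixture \eqref{eq:mixture} has positive minors of all sizes up to $m$.
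\item[(S3)] (Theorem~C.14.) Suppose $f$ has the expansions \eqref{eq:residues} and $A$ is the least real part of a nonreal rate. Then $\ord f$ is at most the number of real rates $\le A$, counted with multiplicity.
\end{enumerate}
Since $\Theta_F$ is flat at zero, (S2) applies to $F(0)\Theta_F$ as soon as this function is nonnegative. Hence every admissible $F$ with a nonreal zero satisfies
\begin{equation}\label{eq:upper}
 \ord\Theta_F\le\ord\Lambda_F\le N_F(\Gamma).
\end{equation}

\subsection{Adding one rate}
For a multiset $\cS$ of $n\ge1$ complex rates, let $f_\cS$ be the exponential polynomial with one-sided Laplace transform $\prod_{\lambda\in\cS}(s+\lambda)^{-1}$. Put
\[
 h_k=D_{k+1}(f_\cS)/D_k(f_\cS)\quad(0\le k\le n),\qquad 1/h_{-1}=0 .
\]
Since $f_\cS\sim x^{n-1}/(n-1)!$ at zero, \eqref{eq:power} shows that these are well-defined meromorphic functions, with
\begin{equation}\label{eq:small}
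 h_k(x)\sim\frac{k!}{(n-1-k)!}\,x^{n-1-2k}\qquad(x\to0,\ k<n).
\end{equation}
Also $h_n=0$, because $f_\cS$ solves a linear equation of order $n$ with constant coefficients. A superscript $\lambda$ means that the rate $\lambda$ has been added to $\cS$. We call a function \emph{positive} if it is finite and positive on all of $(0,\infty)$. Terms containing $1/h_{k-1}$ are absent when $k=0$.

\begin{lemma}[Riccati equations]\label{lem:riccati}
For every complex $\lambda$,
\begin{align}
 (\log h_k^\lambda)'+\lambda&=\frac{h_k}{h_k^\lambda}-\frac{h_k^\lambda}{h_{k-1}}&&(0\le k\le n),\label{eq:R1}\\
 (\log h_k)'+\lambda&=\frac{h_k}{h_k^\lambda}-\frac{h_{k+1}^\lambda}{h_k}&&(0\le k<n).\label{eq:R2}
\end{align}
\end{lemma}
\begin{proof}
Subtracting $\lambda$ from all rates multiplies every $h$ by $e^{\lambda x}$, so we may take $\lambda=0$. Then $f_\cS=\varphi'$ with $\varphi=f_\cS^\lambda$. Apply the Wronskian identity
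\[
 W\bigl(W(\mathbf u,v),W(\mathbf u,w)\bigr)=W(\mathbf u)\,W(\mathbf u,v,w),\qquad w=\varphi^{(k)},
\]
first to $\mathbf u=(\varphi',\dots,\varphi^{(k-1)})$, $v=\varphi$, and then to $\mathbf u=(\varphi,\dots,\varphi^{(k-1)})$, $v=1$. This gives
\[
 D_k(D_k^\lambda)'-D_k'D_k^\lambda=D_{k-1}D_{k+1}^\lambda,\qquad
 D_k(D_{k+1}^\lambda)'-D_k'D_{k+1}^\lambda=D_{k+1}D_k^\lambda ,
\]
both of which are trivial for $k=0$. Thus
\[
 \bigl(\log(D_k^\lambda/D_k)\bigr)'=h_k^\lambda/h_{k-1},\qquad
 \bigl(\log(D_{k+1}^\lambda/D_k)\bigr)'=h_k/h_k^\lambda .
\]
Subtracting the first equation at index $k$, or at index $k+1$, from the second gives \eqref{eq:R1} and \eqref{eq:R2}.
\end{proof}

Let $\kappa,\mu$ be real and $c>0$. We say that a conjugation-invariant $\cS$ has \emph{property} $\cP(\kappa;\mu,c)$ if, for every integer $0\le k\le\kappa-1$, the function $h_k$ is positive and
\begin{equation}\label{eq:property}
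 r_k:=h_k/h_k^\mu\ge c\,(1-2^{k-\kappa})\qquad\text{on }(0,\infty).
\end{equation}
Then $D_k=h_0\cdots h_{k-1}$ is positive for all $k\le\kappa$, so $\kappa$ plays the role of a fractional order. The property becomes weaker as $\kappa$ decreases. The rate $\mu$ is only a test parameter and need not belong to $\cS$.

\begin{lemma}[Adding a real rate]\label{lem:real}
Let $\lambda$ be real. If $h_0,\dots,h_K$ are positive, so are $h_0^\lambda,\dots,h_K^\lambda$; if $K=n-1$, so is $h_n^\lambda$. Adding $\lambda$ preserves $\cP(\kappa;\mu,c)$.
\end{lemma}
\begin{proof}
The function $g=h_k^\lambda$ is positive near zero and solves $g'=h_k-\lambda g-g^2/h_{k-1}$. The inequality $g'\le h_k-\lambda g$ excludes a pole while $g>0$, and $g'\ge-g(\lambda+g/h_{k-1})$ excludes a zero. For the last claim put $r=h_k^\lambda/h_k^{\lambda\mu}$, which tends to $+\infty$ at zero by \eqref{eq:small}. Equation~\eqref{eq:R1}, for $\cS$ and for $\cS$ with $\mu$ added, gives
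\[
 (\log r)'=\frac{h_k}{g}\Bigl(1-\frac r{r_k}\Bigr)+\frac g{h_{k-1}}\Bigl(\frac{r_{k-1}}r-1\Bigr).
\]
The bound in \eqref{eq:property} decreases with $k$. So $r'>0$ wherever $r<c(1-2^{k-\kappa})$, and $r$ never falls below this value.
\end{proof}

\subsection{A minimum principle for real rates}
\begin{lemma}\label{lem:minimum}
Let $\cS$ consist of real rates $q_1\le\dots\le q_n$ with $q_j\le\mu-(n+1-j)\varepsilon$, where $\varepsilon>0$. Then $h_k$ is positive and $h_k/h_k^\mu\ge(n-k)\varepsilon$ on $(0,\infty)$ for $0\le k<n$.
\end{lemma}
\begin{proof}
Positivity follows from Lemma~\ref{lem:real} by induction on $n$. By lowering the rates slightly and passing to the limit, we may assume they are distinct. Partial fractions and the Cauchy--Binet formula then give
\[
 D_k=\sum_{|I|=k}\frac{\exp(-x\sum_{i\in I}q_i)}{\prod_{i\in I,\,j\notin I}(q_j-q_i)} .
\]
Hence $D_k/D_k^\mu\to\prod_{i\le k}(\mu-q_i)$ as $x\to\infty$. So $r_k=h_k/h_k^\mu$ tends to $\mu-q_{k+1}\ge(n-k)\varepsilon$ at infinity, and it tends to $+\infty$ at zero.

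Put $y_k=h_k^\mu/h_{k-1}$. Then $y_0=r_n=0$, the functions $y_1,\dots,y_n$ are positive, and Lemma~\ref{lem:riccati} gives
\[
 (\log r_k)'=y_k-y_{k+1},\qquad (\log y_{k+1})'=r_{k+1}-r_k\qquad(0\le k<n).
\]
Suppose that the infimum of $r_k(x)/(n-k)$ over $x>0$ and $k<n$ is less than $\varepsilon$. Then it is attained. Choose a minimizing pair $(k,x)$ with $k$ least. At this point $y_k=y_{k+1}$, so $k\ge1$, and
\[
 0\le(\log r_k)''=y_k\,(2r_k-r_{k-1}-r_{k+1}).
\]
But $r_{k+1}\ge\frac{n-k-1}{n-k}r_k$ and $r_{k-1}>\frac{n-k+1}{n-k}r_k$ there. The right side is therefore negative, a contradiction.
\end{proof}

\subsection{Adding a conjugate pair}
We first bound the argument created by one nonreal rate.

\begin{lemma}[An invariant sector]\label{lem:sector}
Let $\nu$ be real and $c>0$. Suppose $h_0,\dots,h_k$ are positive and $h_k/h_k^\nu\ge c/2$. Let $\lambda=\nu+a+ib$ with $a\ge16b>0$ and $ac\ge160b^2$. Then on $(0,\infty)$
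\[
 h_k^\lambda=u(1-i\theta),\qquad 0<u<2h_k/c,\qquad 0<\theta<\tfrac18 .
\]
\end{lemma}
\begin{proof}
Put $r=h_k/h_k^\nu$, $y=h_k^\nu/h_{k-1}$ and $v=X+iY=h_k^\nu/h_k^\lambda-1$. By \eqref{eq:R1},
\[
 v'=(1+v)(a+ib-rv)-yv .
\]
By \eqref{eq:small}, $v(0)=0$ and $r+y\sim n/x$, so $v'(0)=(a+ib)/(n+1)$. Thus $v$ starts in the sector $0<Y<X/8$. On the side $Y=0$, $X\ge0$, we have $Y'=b(1+X)>0$. On the side $Y=X/8$,
\[
 \Bigl(Y-\frac X8\Bigr)'=b-\frac a8+\frac{65}{64}\Bigl(bX-\frac{rX^2}8\Bigr)
 \le-\frac a{16}+\frac{65}{64}\cdot\frac{4b^2}c<0 .
\]
Inside the sector $X'\le a(1+X)$, which excludes a pole. So $v$ stays in the open sector, and $h_k^\lambda=h_k^\nu/(1+v)$ has the stated form.
\end{proof}

\begin{prop}[The cost of a conjugate pair]\label{prop:pair}
Suppose $\cS$ has the properties $\cP(\kappa+s;\mu,c)$ and $\cP(\kappa;\nu,c')$. Let $\lambda=\nu+a+ib$ with $a\ge16b>0$ and $ac'\ge160b^2$. Assume either
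\begin{enumerate}
\item[(i)] $(\nu,c')=(\mu,c)$ and $s=128b^2/a^2$, or
\item[(ii)] $96b^2/c'^2\le s\le1$.
\end{enumerate}
Then $\cS$ with $\lambda$ and $\bar\lambda$ added has property $\cP(\kappa;\mu,c)$.
\end{prop}
\begin{proof}
The statement is invariant under a common scaling of the rates and of $c,c'$, so take $c=1$. Put $A=\real\lambda$, $K=\lfloor\kappa\rfloor-1$ and $\eta_k=2^{k-\kappa}$. We may assume $K\ge0$, and $k$ ranges over $0,\dots,K$. Thus $\eta_k\le\frac12$ and $\eta_K>\frac14$. Write
\[
 g_k=h_k^\lambda,\qquad H_k=h_k^{\lambda\bar\lambda},
\]
and let a hat denote the same quantity with the rate $\mu$ added. Since $1-2^{-s}\ge s/2$ for $0\le s\le1$, the hypothesis gives
\begin{equation}\label{eq:old}
 r_k=h_k/\hat h_k\ge1-\eta_k+\tfrac s2\eta_k,\qquad r_{k-1}\ge1-\tfrac12\eta_k\ge\tfrac34 .
\end{equation}

\emph{Step 1: positivity.}
By Lemma~\ref{lem:sector}, $g_k=u_k(1-i\theta_k)$ with $u_k>0$ and $0<\theta_k<\frac18$. By Lemma~\ref{lem:real} the same holds with hats. Put
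\[
 p_k=h_k/u_k,\qquad y_k=u_k/h_{k-1}.
\]
Lemma~\ref{lem:sector} also gives $\hat p_k>c'/2$. The real and imaginary parts of \eqref{eq:R1} yield
\begin{equation}\label{eq:utheta}
 (\log u_k)'=-A+p_k-y_k(1-\theta_k^2)-b\theta_k,\qquad
 \theta_k'=(b-y_k\theta_k)(1+\theta_k^2)-p_k\theta_k .
\end{equation}
Equation~\eqref{eq:R2}, for the addition of $\bar\lambda$ after $\lambda$, reads $(\log g_k)'+\bar\lambda=g_k/H_k-H_{k+1}/g_k$. Subtracting it from \eqref{eq:R1} gives
\[
 2ib=\frac{w_k}{g_k}-\frac{g_k}{m_k},\qquad\text{where}\quad
 w_k=h_k+H_{k+1},\quad\frac1{m_k}=\frac1{h_{k-1}}+\frac1{H_k}.
\]
The meromorphic functions $w_k$ and $1/m_k$ are real on the real axis, so this equation determines them:
\begin{equation}\label{eq:mw}
 m_k=u_k\theta_k/b,\qquad w_k=bu_k(1+\theta_k^2)/\theta_k .
\end{equation}
Both are positive. Hence so are $H_0=m_0$ and $H_k=m_kw_{k-1}/h_{k-1}$ for $1\le k\le K$. All of this also holds with hats. We make no claim about the sign of $H_{K+1}$.

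\emph{Step 2: the barriers.}
Put $\omega=16b^2/a\le\frac1{10}$ in case (i) and $\omega=0$ in case (ii). Define
\[
 R_k=H_k/\hat H_k,\qquad\rho_k=u_k/\hat u_k,\qquad\cL_k=2\theta_k^2+\omega/\hat p_k ,
\]
so that $0<\cL_k<\frac1{32}+\frac15<\frac14$. We claim that, for all $x>0$ and $k\le K$,
\begin{equation}\label{eq:barriers}
 R_k>1-\eta_k,\qquad\rho_k>1-\eta_k+\eta_k\cL_k .
\end{equation}
The first inequality proves the proposition. Both hold near zero, where $R_k$ and $\rho_k$ tend to $+\infty$. Suppose they do not always hold, and let $x_0$ be the first point at which one becomes an equality. At $x_0$ all of them hold weakly. With \eqref{eq:old} this gives, at $x_0$,
\begin{equation}\label{eq:twosided}
 m_k\ge(1-\eta_k)\hat m_k,\qquad w_k\ge(1-4\eta_k)\hat w_k .
\end{equation}
For $k<K$ the second bound follows from $r_k,R_{k+1}\ge1-2\eta_k$. For $k=K$ its right side is negative. In the next two steps everything is evaluated at $x_0$.

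\emph{Step 3: the first barrier is not reached.}
Suppose $R_k=1-\eta_k$, so that $R_k'\le0$. Put $v_j=1/\real(1/g_j)=u_j+b^2m_j^2/u_j$. The real part of \eqref{eq:R1}, for the addition of $\bar\lambda$, is $(\log H_k)'+A=u_k/H_k-H_k/v_{k-1}$. Therefore
\[
 (\log R_k)'=\frac{\hat u_k}{H_k}(\rho_k-R_k)+\hat H_k\Bigl(\frac1{\hat v_{k-1}}-\frac{R_k}{v_{k-1}}\Bigr).
\]
The first term is positive, and the second is absent if $k=0$. The function $u+b^2m^2/u$ is homogeneous of degree one and increasing in both variables on the convex cone $0<bm<u$. Since $u_{k-1}\ge R_k\hat u_{k-1}$ and $m_{k-1}\ge R_k\hat m_{k-1}$, we get $v_{k-1}\ge R_k\hat v_{k-1}$. So $R_k'>0$, a contradiction.

\emph{Step 4: the second barrier is not reached.}
Drop the index $k$ and suppose $\rho=1-\eta+\eta\cL$, so that $\rho'\le\eta\cL'$. By \eqref{eq:utheta} and the relations $p=\hat p\,r_k/\rho$ and $y=\hat y\rho/r_{k-1}$,
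\begin{equation}\label{eq:rho}
 \rho'=\hat p\,(r_k-\rho)+\rho\hat y\Bigl[(1-\theta^2)\Bigl(1-\frac\rho{r_{k-1}}\Bigr)+\theta^2-\hat\theta^2\Bigr]-b\rho(\theta-\hat\theta).
\end{equation}
We use \eqref{eq:twosided} to show that $\theta-\hat\theta$ is of size $\eta$. By \eqref{eq:mw}, the first bound in \eqref{eq:twosided} says $\rho\theta\ge(1-\eta)\hat\theta$. Hence
\[
 \rho(\hat\theta^2-\theta^2)\le\eta\cL\,\hat\theta(\hat\theta+\theta)\le\eta/128 .
\]
The second bound says
\[
 \rho\,\frac{(\theta-\hat\theta)(1-\theta\hat\theta)}{\theta(1+\hat\theta^2)}=\rho-\frac w{\hat w}\le(3+\cL)\eta,
\]
so $\rho(\theta-\hat\theta)\le\frac{13}4\cdot\frac{65}{63}\,\eta\theta\le3.4\,\eta\theta$. From \eqref{eq:old} we also have
\[
 r_k-\rho\ge\eta\bigl(\tfrac s2-\cL\bigr),\qquad
 \rho\Bigl(1-\frac\rho{r_{k-1}}\Bigr)\ge\frac{1-\eta}{1-\eta/2}\,\eta\bigl(\tfrac12-\cL\bigr)\ge\frac\eta6 .
\]
Since $\frac{63}{64}\cdot\frac16-\frac1{128}=\frac5{32}$, substitution in \eqref{eq:rho} gives
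\begin{equation}\label{eq:rholower}
 \rho'/\eta\ge\tfrac s2\hat p-2\hat p\theta^2-\omega+\tfrac5{32}\hat y-3.4\,b\theta .
\end{equation}

Next we bound $\cL'$. We have $p/\hat p=r_k/\rho\ge(1-\eta)/(1-\frac34\eta)\ge\frac45$, so \eqref{eq:utheta} gives
\[
 (2\theta^2)'\le4.1\,b\theta-\tfrac{16}5\hat p\theta^2 .
\]
In case (i) we have $A=\mu+a$. From $(\log\hat u)'\le\hat p-A$ and $(\log\hat h_k)'\ge-\mu-\hat h_k/h_{k-1}$ we obtain
\[
 (1/\hat p)'\le1-a/\hat p+\hat y/r_{k-1}\le1-a/\hat p+\tfrac43\hat y .
\]
Now $\frac43\omega\le\frac5{32}$, and $\frac65\hat p\theta^2-7.5\,b\theta>-12b^2/\hat p$ by completing the square. Together with \eqref{eq:rholower}, these bounds give in both cases
\[
 \rho'/\eta-\cL'>\frac s2\hat p-\frac{12b^2}{\hat p}-2\omega+\frac{\omega a}{\hat p}.
\]
In case (i) the right side equals $(4b^2/\hat p)(4\hat p/a-1)^2$. In case (ii) it is nonnegative because $\hat p>c'/2$. So $\rho'>\eta\cL'$, a contradiction. This proves \eqref{eq:barriers}.
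\end{proof}

\subsection{A criterion for finite products}
\begin{theorem}\label{thm:finite}
Let $1\le l\le n$ be integers, let $\varepsilon>0$, and let $q_1\le\dots\le q_n$ satisfy $q_j\le\mu-(n+1-j)\varepsilon$. Let $\cS$ consist of the $q_j$, finitely many other real rates, and finitely many pairs $\mu+a\pm ib$ with $b>0$, each of one of two types:
\begin{enumerate}
\item[(I)] $a\ge16b$ and $al\varepsilon\ge160b^2$, with cost $128b^2/a^2$;
\item[(II)] $a\ge32nb$, with cost $384n^2b^2/a^2$.
\end{enumerate}
If $W$ is the total cost, then $D_k(f_\cS)$ is positive for $1\le k<n-l+2-W$.
\end{theorem}
\begin{proof}
For $\mu'\ge\mu$ put $c(\mu')=l\,(\varepsilon+(\mu'-\mu)/n)$, and fix $\kappa<n-l+2$. By Lemma~\ref{lem:minimum}, the multiset of the $q_j$ has $\cP(\kappa;\mu',c(\mu'))$ for every $\mu'\ge\mu$.

Add the pairs of type II first. For such a pair take $\nu=\mu+a/2$ and $c'=c(\nu)\ge a/(2n)\ge16b$. Its cost lies between $96b^2/c'^2$ and $3/8$. Case (ii) of Proposition~\ref{prop:pair}, with $a/2$ in place of $a$, applies to every test rate $\mu'\ge\mu$. So the whole family of properties persists, with $\kappa$ reduced by the cost.

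From then on keep only the test rate $\mu$. Add the pairs of type I by case (i), and the remaining real rates by Lemma~\ref{lem:real}. Then $\cS$ has $\cP(\kappa-W;\mu,l\varepsilon)$. Let $\kappa\uparrow n-l+2$.
\end{proof}

\subsection{Passage to entire functions}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Theorem~\ref{thm:finite} to the rates $z^2$ with $\gamma\le Y$, for large $Y$, using some $\mu\le T^2$ and $n\le N$. Let $\gamma_1\le\dots\le\gamma_N$ be the zeros up to $T$, and put $q_j=\gamma_j^2$. A nonreal pair has $a=\gamma^2-\delta^2-\mu$ and $b=2\gamma|\delta|$.

If $|\delta|>\Delta$, then \eqref{eq:outside} gives $|\delta|\le(\gamma-T)/(128N)$. Hence $a\ge\gamma(\gamma-T)/2$ and
\[
 \frac ba\le\frac{4|\delta|}{\gamma-T}\le\frac1{32N}.
\]
These pairs are of type II. Each occurs twice in \eqref{eq:outside}, so their total cost is at most $384\cdot8/128^2<1$.

(a) Take $\mu=T^2$, $n=N$, $l=1$ and $\varepsilon=(T^2-\gamma_N^2)/N$. Then $D_1,\dots,D_N$ are positive for each partial product. For large $Y$ the zero extension of $f_\cS$ is $C^{2N-2}$, so it is $\PF_N$ by (S1). Lemma~\ref{lem:regular} gives $\Theta_F\in\PF_N$, and (S2) gives $\Lambda_F\in\PF_N$.

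(b) Let $k$ be as in the statement. Then $N>72\Delta P$, while $P\ge N/\max(T,32\Delta)$. Hence $T>72\Delta$. Put
\[
 T_0=T-32\Delta,\quad\mu=T_0^2,\quad\varepsilon=T_0/P,\quad
 n=N-\lceil32\Delta P\rceil,\quad l=\lceil40\Delta P\rceil .
\]
Then $n-l+2>N-72\Delta P\ge3$, so $l\le n$. For $j\le n$ the definition of $P$ gives
\[
 32\Delta P+(n+1-j)\le N+1-j\le P\max(T-\gamma_j,32\Delta).
\]
Thus $T_0-\gamma_j\ge(n+1-j)/P$, and $\mu-q_j\ge(n+1-j)\varepsilon$.

For a pair with $0<|\delta|\le\Delta$ put $d=\gamma-T_0$. Both $d$ and $T_0$ are at least $32\Delta$, so $a=d(\gamma+T_0)-\delta^2\ge d\gamma$. Since $l\varepsilon\ge40\Delta T_0$,
\[
 \frac ba\le\frac{2|\delta|}d\le\frac1{16},\qquad
 \frac{al\varepsilon}{b^2}\ge\frac{10}\Delta\cdot\frac{dT_0}{d+T_0}\ge160 .
\]
These pairs are of type I, and their total cost is at most $256Q$. Theorem~\ref{thm:finite} therefore makes $D_1,\dots,D_{k+1}$ positive for each partial product.

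It remains to keep strict positivity in the limit. By \eqref{eq:toda}, the functions $D_1,\dots,D_k$ of a partial product are log-concave on $(0,\infty)$. So for $j\le k$ the limit $D_j(\Theta_F)$ is nonnegative, and the set where it is positive is an interval, possibly empty. Suppose this interval is not $(0,\infty)$, and take the least such $j$. Then $D_j(\Theta_F)$ vanishes on some interval $(0,x_0)$ or $(x_0,\infty)$, on which $D_{j-1}(\Theta_F)>0$. By the Wronskian criterion for linear dependence, $\Theta_F$ is an exponential polynomial there.

On $(x_0,\infty)$ this is impossible, because $1/F(i\sqrt s)$ has infinitely many poles. On $(0,x_0)$, flatness at zero forces $\Theta_F=0$. Then $1/F(i\sqrt s)=O(e^{-sx_0})$ as $s\to+\infty$, contrary to the growth assumption on $F$. Hence $D_1(\Theta_F),\dots,D_k(\Theta_F)$ are positive, and (S1) and (S2) finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
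Take $\Delta=\frac12$. Appendix~\ref{app:constants} shows that $36P+256Q+2\le7\log T+12$, which gives the first assertion. For the second, let $T\uparrow\Gamma$ and use \eqref{eq:upper}.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}: the logarithmic loss}
We show that a real rate of multiplicity $2m$, tied with a nonreal pair, contributes at most $m$ to the order. Failure of $\PF_k$ survives small perturbations, so the tie can then be broken.

Put $m=\lfloor\frac1{16}\log T\rfloor\ge1$, and define $t_j>2\pi e$ by $M(t_j)=j$ for $j\ge1$. The counting function of the $t_j$ is within $1$ of $M$. Replace the last $2m$ points $t_j\le T$, which lie in $[T/2,T]$, by a point of multiplicity $2m$ at $T$. Add the pair $\gamma_0\pm i/4$, where $\gamma_0=T$ for $\Lambda_F$ and $\gamma_0=(T^2+\frac1{16})^{1/2}$ for $\Theta_F$. Let $F$ be the even canonical product with these zeros. It is admissible.

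The chosen function $f$ has simple real rates $q_1<\dots<q_n$, followed by a real rate $A$ of multiplicity $2m$ and a pair $A\pm ib$. All other rates are real and exceed $A$. Put $\Pi(s)=\prod_{j\le n}(s+q_j)$ and $\partial=\mathrm d/\mathrm dx$. Since $\Pi$ does not vanish at $-A$ or $-A\pm ib$, \eqref{eq:residues} gives, for some $\epsilon>0$,
\[
 \Pi(\partial)^2f=e^{-Ax}\bigl(G(x)+O(e^{-\epsilon x})\bigr),\qquad
 G(x)=p(x)+\real(Ce^{ibx}),
\]
with $\deg p=2m-1$ and $C\ne0$.

The matrix $\mathsf H_{n+m+1}[f]$ represents the bilinear form $(U,V)\mapsto U(\partial)V(\partial)f$ on polynomials. Its determinant is unchanged in the monic basis
\[
 1,\ s,\ \dots,\ s^{n-1},\qquad\Pi,\ (s+A)\Pi,\ \dots,\ (s+A)^m\Pi .
\]
The first diagonal block is $\mathsf V\operatorname{diag}(c_je^{-q_jx})\mathsf V^{\mathsf T}+O(x^{2m}e^{-Ax})$, with $\mathsf V$ an invertible Vandermonde matrix and all $c_j\ne0$. For large $x$ its determinant has constant sign and its inverse is $O(e^{q_nx})$. The off-diagonal blocks are $O(x^{2m}e^{-Ax})$. After decreasing $\epsilon$, the Schur complement is therefore
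\[
 e^{-Ax}\bigl(\mathsf H_{m+1}[G]+O(e^{-\epsilon x})\bigr).
\]

Expand $\det\mathsf H_{m+1}[G]$ as a signed sum of minors of $\mathsf H_{m+1}[p]$ times complementary minors of the bounded matrix $\mathsf H_{m+1}[G-p]$. A minor of $\mathsf H_{m+1}[p]$ of size $j$, with row and column sets $I,J\subset\{0,\dots,m\}$, has degree at most
\[
 j(2m-1)-\sum_{i\in I}i-\sum_{i\in J}i\le j(2m-j)\le m^2 .
\]
Equality throughout requires the leading minor of size $m$. By \eqref{eq:power}, that minor has degree exactly $m^2$. Its complementary minor is $(-b^2)^m\real(Ce^{ibx})$. Thus
\[
 \det\mathsf H_{m+1}[G]=C'x^{m^2}\bigl(\real(Ce^{ibx})+O(1/x)\bigr),\qquad C'\ne0 .
\]
It follows that $D_{n+m+1}(f)$ takes both signs.

Fix a point where it is negative. Split the multiple zero into $2m$ simple real zeros just below $T$, and increase $\gamma_0$ slightly. By Lemma~\ref{lem:regular} the value stays negative. For the new $F$, all zeros with $\gamma\le T$ are real and $N_F(T)=n+2m$, while $\ord f\le n+m$. Finally, $|N_F-M|\le1+2m\le1+\frac18\log T$ on $[T/2,T]$, and $|N_F-M|\le3$ elsewhere. So \eqref{eq:class} holds.\qed

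\section{Proofs of Theorem~\ref{thm:heat} and Proposition~\ref{prop:powers}: deformations of $\Xi$}
Write $t=-\tau$ with $\tau>0$ small, and put $L(Y)=1+\tau\log(2+Y)$. All constants in the next two subsections are independent of $\tau$.

\subsection{The zeros at small negative time}
\begin{lemma}\label{lem:heat}
There are $t_0>0$ and $K_1\ge4$ such that, for $0<\tau\le t_0$, the function $\Xi_t$ is admissible and its zeros satisfy $\gamma>14$ and $|\delta|\le2K_1L(\gamma)$. Moreover $N_t(Y)\ll Y\log(2+Y)$, and
\begin{equation}\label{eq:poisson}
 \sum\frac y{(\gamma-Y)^2+y^2}\ll\log(2+Y+y)\qquad\bigl(Y\ge0,\ y\ge8K_1L(Y)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
We have $\Xi_t(z)=\E\,\Xi(z+X)$, where $X$ is a centered Gaussian of variance $2\tau$. On $\imag w\ge2$ put $\psi=\log\Xi$. Stirling's formula and the Euler product give a constant $K$ with $|\psi'(w)|\le K\log(2+|w|)$ and $|\psi''(w)|\le K$. Put $K_1=\max(4,8K)$ and require $8K_1t_0\le1$.

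Suppose $\imag z\ge K_1L(|z|)$. Then $w\mapsto z+2\tau\psi'(w)$ is a contraction of the disc $|w-z|\le\frac12\imag z$ into itself. Let $w$ be its fixed point. Since $\Xi$ is bounded on horizontal strips, we may move the Gaussian integral to the horizontal line through $w$. This gives
\[
 \Xi_t(z)=\Xi(w)e^{-\tau\psi'(w)^2}\,\E e^{R(X)},\qquad R(u)=\psi(w+u)-\psi(w)-u\psi'(w).
\]
As $|R(u)|\le Ku^2/2$, we have $|\E e^{R(X)}-1|\le(1-2K\tau)^{-1/2}-1\le\frac12$. The same formula holds for $\Xi_t'$, with the factor $\psi'(w+X)$ inside the expectation. Hence
\begin{equation}\label{eq:free}
 \Xi_t(z)\ne0,\qquad\Xi_t'(z)/\Xi_t(z)\ll\log(2+|z|)\qquad\bigl(\imag z\ge K_1L(|z|)\bigr).
\end{equation}
Since $L(|z|)\le L(|\gamma|)+\tau|\delta|$, every zero satisfies $|\delta|\le2K_1L(|\gamma|)$.

Consequently the inequalities $|\delta|<|\gamma|$ and $|\gamma|>14$ hold outside a fixed compact set. They hold inside it for small $\tau$ by Hurwitz's theorem, because they hold for $\Xi$. Positivity of $\Phi$ gives $\Xi_t(0)\gg1$ and $|\Xi_t(z)|\le\Xi(i|z|)$. So $\Xi_t$ has growth order at most one, and Jensen's formula bounds $N_t$. There are infinitely many zeros: otherwise the even function $\Xi_t$ would be a polynomial, whereas it tends to zero on $\R$. Thus $\Xi_t$ is admissible.

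For \eqref{eq:poisson}, evaluate $-\imag(\Xi_t'/\Xi_t)$ at $Y+iy$, where \eqref{eq:free} applies. Consider a zero with $\gamma$ of either sign, and put $x=Y-\gamma$. Averaged with its conjugate, it contributes
\[
 \frac{y\,(x^2+y^2-\delta^2)}{(x^2+(y-\delta)^2)(x^2+(y+\delta)^2)}\gg\frac y{x^2+y^2},
\]
because $|\delta|\le2K_1L(Y)+2K_1\tau|x|\le\frac14(y+|x|)$. Summing proves \eqref{eq:poisson}.
\end{proof}

\subsection{The order at small negative time}
\begin{proof}[Proof of Theorem~\ref{thm:heat}]
(a) The first inequality is \eqref{eq:upper}. For the second put $T=\Gamma_t-1>13$ and $N=N_t(T)\ll T\log T$. By Lemma~\ref{lem:heat},
\begin{equation}\label{eq:tail}
 \sum_{\gamma>Y}\frac{\delta^2}{(\gamma-T)^2}\ll\frac{\log^3Y}Y\qquad(Y\ge2T).
\end{equation}
Take $Y=K_2T^3$, with $K_2$ a large absolute constant, and put $\Delta=8K_1L(Y)\ll L(T)$. Every zero with $|\delta|>\Delta$ has $\gamma>Y$, so \eqref{eq:outside} holds if $N\ge1$.

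Now use \eqref{eq:poisson} with $y=\Delta$. At the center $T$ it gives $Q\ll\Delta\log T$. It also shows that each subinterval of $[0,\Gamma_t]$ of length at most $\Delta$ contains $O(\Delta\log T)$ of the $\gamma$. Hence $P\ll\log T$ and $N_t(\Gamma_t)-N\ll\Delta\log T$. Theorem~\ref{thm:main}(b) gives $\ord f_t\ge N_t(\Gamma_t)-O(\Delta\log T)$. This bound is trivial when $N=0$ or the range of $k$ is empty.

(b) Fix $T$ strictly between the $k$th and $(k+1)$st positive zeros of $\Xi$. By Lemma~\ref{lem:heat}, Hurwitz's theorem and conjugation symmetry, for small $\tau$ we have $\Xi_t(T)\ne0$ and $N_t(T)=k$, and these $k$ zeros are real. Moreover $\sum\delta^2/(\gamma-T)^2\to0$ as $\tau\to0$. Indeed, the tail is uniformly small as in \eqref{eq:tail}. The boundedly many other zeros approach zeros of $\Xi$, which differ from $T$ and are real by RH. So Theorem~\ref{thm:main}(a) applies for small $\tau$. For $t\ge0$ the order is infinite.

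(c) One direction follows from (b). Conversely, let $\gamma_0$ be a zero of $\Xi$ of multiplicity $m\ge2$, and let $Z$ be a standard Gaussian. As $\tau\to0$, the function $(2\tau)^{-m/2}\Xi_t(\gamma_0+\sqrt{2\tau}\,w)$ converges locally uniformly to a nonzero multiple of the polynomial $\E(w+Z)^m$. On $\R$ this polynomial is positive if $m$ is even, and has positive derivative if $m$ is odd. It therefore has a nonreal zero. By Hurwitz's theorem $\Gamma_t$ stays bounded, and then so does $\ord f_t$, by (a) and Lemma~\ref{lem:heat}.
\end{proof}

\subsection{Convolution powers}
\begin{proof}[Proof of Proposition~\ref{prop:powers}]
Let $f$ be either function. By RH, $f$ is a constant multiple of an infinite convolution of gamma densities of shape $\alpha$, together with their reflections in the bilateral case. The partial convolutions converge uniformly, by dominated convergence of their Fourier transforms. By \citet{karlin1964}, such a gamma density is $\PF_k$ if $\alpha$ is an integer or $\alpha>k-1$; see also \citet{khare}. Reflection, convolution and limits preserve $\PF_k$. This proves the lower bounds.

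Now let $\alpha$ be a noninteger, and let $q$ be the first rate, which is simple. Separating its gamma factor gives
\[
 e^{qx}f(x)=\int_{-\infty}^x(x-u)^{\alpha-1}e^{qu}g(u)\dd u ,
\]
where $g\ge0$ is a multiple of the convolution of the other factors. The transform of $g$ is holomorphic in a strip around $\real s=-q$ and integrable on vertical lines there. So $e^{qu}g(u)=O(e^{-\epsilon|u|})$ for some $\epsilon>0$, and $e^{qx}f(x)\sim Cx^{\alpha-1}$ as $x\to+\infty$, with $C>0$.

If $f\in\PF_k$, dilating the nodes shows that $\det[(x_i-y_j)^{\alpha-1}]_{i,j=1}^k\ge0$ for increasing tuples with all differences positive. Hence $D_k(x^{\alpha-1})\ge0$. For $k=\lceil\alpha\rceil+1$, exactly one factor in \eqref{eq:power} is negative and none vanishes. So $\ord f\le\lceil\alpha\rceil$.
\end{proof}

\section{Related work}\label{sec:related}
\subsection{P\'olya frequency orders}
The case of infinite order is due to \citet{schoenberg1951}; its application to $\Xi$ is discussed by \citet{grochenig}. The closest work is \citet{sra}, from which we take the problem and the results (S1)--(S3). His lower bound treats all nonreal zeros as one signed perturbation and estimates it in a moving polynomial basis. The factor $4+2\sqrt2$ arises from a matrix norm bound in that basis. Section~2 replaces this part of the argument.

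For rational transfer functions in discrete time, \citet{grussler} show that Toeplitz positivity of order $k$ forces $k$ dominant real poles. Theorem~\ref{thm:finite} is a partial converse in continuous time. Conditions on poles and zeros for order one were studied by \citet{zemanian}. The sector theorem of \citet{schoenberg1955}, applied to $\xi$ by \citet{katkova}, concerns the Taylor coefficients of the function itself rather than the inverse transform of its reciprocal. The threshold in Proposition~\ref{prop:powers} is Karlin's threshold for a single gamma density.

\subsection{The Toda lattice}
The algebraic identities of Section~2 are classical. Equation~\eqref{eq:toda} is the bilinear Toda equation. Adding a rate is a Darboux transformation, and Lemma~\ref{lem:riccati} is a form of the quotient--difference relations of \citet{rutishauser}. Up to signs, the system for $r_k,y_k$ in Lemma~\ref{lem:minimum} is the lattice of \citet{kac}. We are not aware of earlier versions of the estimates in Lemma~\ref{lem:minimum} and Proposition~\ref{prop:pair}.

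\subsection{The de Bruijn--Newman flow}
Nonreal zeros at every negative time were established by \citet{rodgers}, and by a different method by \citet{dobner}. Lemma~\ref{lem:heat} uses a crude form of the saddle-point shift found in \citet{polymath} and \citet{dobner}; we include it to have uniformity as $t\uparrow0$. The splitting of a multiple zero used in Theorem~\ref{thm:heat}(c) is well known; see \citet{csordas} and \citet{polymath}.

\section*{AI usage}
This paper was written by an AI system. Its proofs have not been refereed or formally verified. They use no machine computation beyond the cited results.

\appendix
\section{Regularity of the inverse transforms}\label{app:regular}
\begin{proof}[Proof of Lemma~\ref{lem:regular}]
The product in \eqref{eq:transforms} is Hadamard's factorization of a function of growth order less than one. Fix $B>0$ and let $s=\sigma+iv$ with $|\sigma|\le B$. Since $\delta=o(\gamma)$, all but finitely many rates $\lambda=A+ib$ satisfy $|b|<A-B$. For these, with $a=A\pm\sigma$,
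\[
 |(\lambda\pm s)(\bar\lambda\pm s)|^2=(a^2+b^2)^2+2v^2(a^2-b^2)+v^4\ge|\lambda\pm\sigma|^4+v^4 .
\]
So each such real factor or conjugate pair of factors is at least as large in modulus as at $v=0$, and grows at least linearly in $|v|$. At $v=0$ their product converges and is bounded away from zero. Hence, for every $j$, both transforms are $O(|v|^{-j})$ as $|v|\to\infty$ in the strip. The same bound holds uniformly for all sufficiently long partial products.

Dominated convergence in the inversion integral gives smoothness, the convergence of the partial products, and continuity in finitely many zeros. In particular $\Theta_F$ vanishes on $(-\infty,0]$, since all its rates have positive real part. Moving the contour to $\sigma=-B$ gives \eqref{eq:residues} and its derivatives. As $\Lambda_F$ is even, both functions are Schwartz. Finally, the two sides of \eqref{eq:mixture} are continuous and have the same Fourier transform $1/F(iv)$.
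\end{proof}

\section{The constants in Corollary~\ref{cor:class}}\label{app:constants}
Put $E=\frac18\log(T+2)+4$ and $M'=\frac1{2\pi}\log\frac T{2\pi}$, and recall that $32\Delta=16$. Convexity of $M$ and \eqref{eq:class} give $P\le M'+E/8$. For $y\ge0$ they also give
\[
 N_F(T+y)-N_F(T)\le yM'+2E+\Bigl(\frac y{2\pi}+\frac18\Bigr)\log\Bigl(1+\frac yT\Bigr)
 \le yM'+2E+\frac{y+16}{2\pi}\sqrt{\frac yT}.
\]
Therefore
\[
 256Q\le128\int_0^\infty\frac{N_F(T+y)-N_F(T)}{(y+16)^3}\dd y\le4M'+\frac E2+\frac8{\sqrt T}.
\]
For $T\ge100$ we obtain
\[
 36P+256Q+2\le40M'+5E+2.8\le\Bigl(\frac{20}\pi+\frac58\Bigr)\log T+11.2\le7\log T+12 .
\]
At the height $T=3\,000\,175\,332\,800$ of \citet[Theorem~1]{platt} we have $\log T<28.73$, so $7\log T+12<214$.

\end{document}
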